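\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\fin}{\hfill$\star$}
\DeclareMathOperator{\Aut}{Aut}

\title{\textsc{Exact enumeration of graphs of fixed genus from fully simple maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generating series of labelled planar graphs is known exactly, whereas in positive genus only asymptotic results were available. By cutting embedded graphs into fully simple maps, we prove that for every $g$ the series of labelled graphs of genus $g$ satisfies an algebraic differential equation. In particular, these graphs can be counted in polynomial time.
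\end{abstract}

\tableofcontents

\section{Introduction: graphs of fixed genus and fully simple maps}

A \emph{map} is a connected graph drawn on a closed oriented surface so that all faces are discs. The \emph{genus of a graph} is the smallest genus of a closed oriented surface on which it can be drawn without crossings. Counting maps means counting drawings. Here we count the graphs themselves.

\begin{defn}
Let $a_g(n,m)$ be the number of simple graphs of genus $g$ with vertex set $\{1,\ldots,n\}$ and $m$ edges. We set
\[
G_g(x,y)=\sum_{n,m}a_g(n,m)\,\frac{x^n}{n!}\,y^m .
\]
The series $C_g$ and $B_g$ are defined in the same way for connected and for $2$-connected graphs. The single edge counts as $2$-connected. \fin
\end{defn}

\begin{defn}
A series $f\in\mathbb Q[[x,y]]$ is \emph{D-algebraic} if $f,\partial_xf,\partial_x^2f,\ldots$ generate a field of finite transcendence degree over $\mathbb Q((y))$. \fin
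\end{defn}

D-algebraic series are stable under ring operations, algebraic extensions and exponentials, and under derivation, integration, composition and inversion in $x$. If $f(x,t)$ is algebraic or D-finite and $u=y+O(y^2)$ is D-algebraic, then so is $f(x,u)$.

Bender, Gao and Wormald \cite{BGW} and Gim\'enez and Noy \cite{GN} determined $B_0$, $C_0$ and $G_0$. Their expressions show that these series are D-algebraic. They rest on Whitney's theorem, by which a $3$-connected planar graph has only one embedding up to reflection. In positive genus a $3$-connected graph can have unboundedly many embeddings of minimum genus. McDiarmid \cite{McD} found the exponential growth of the number of graphs of genus $g$. Chapuy, Fusy, Gim\'enez, Mohar and Noy \cite{CFGMN}, and Bender and Gao \cite{BeGa}, found its asymptotic equivalent by discarding the graphs that have an embedding of small face-width. The introduction of \cite{CFGMN} points out that the exact series are not available. To our knowledge they have remained undescribed for every $g\geq1$.

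\begin{defn}
A map with boundary faces is \emph{fully simple} if these faces are bounded by pairwise disjoint cycles without repeated vertices. \fin
\end{defn}

These maps were introduced in \cite{BG}. Borot, Charbonnier and Garcia-Failde \cite{BCG} enumerated them in all topologies, using a dual description in which the boundaries become vertices surrounded by distinct faces. The idea we take from there is that boundaries without contacts can be handled exactly. Such boundaries are what one creates by cutting a map along a subgraph. We cut along the places where the embedding of a graph can change, and the pieces are fully simple quadrangulations. Under Tutte's bijection they are maps that satisfy both the constraint of \cite{BCG} and its dual. We need a bipartite version of their enumeration, in a weak form which we derive in Lemma~\ref{FS}.

\medskip
\noindent\textbf{Outline.} The main result is Theorem~\ref{main}: the series $B_g$, $C_g$ and $G_g$ are D-algebraic for all $g$. Section~\ref{S2} counts maps under conditions that only involve a thin subgraph, the skeleton. Section~\ref{S3} shows that an embedding can only be changed along its skeleton. In Section~\ref{S4} we decompose a graph canonically into rigid patches and deduce the theorem. Consequences are given in Section~\ref{S5}.

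\section{Skeletons and their enumeration}\label{S2}

We say \emph{definable} for definable in monadic second-order logic, with quantification over sets of vertices, edges and half-edges. We use three standard facts \cite{CE}.
\begin{itemize}
\item[(L1)] For each $q$ there are finitely many $q$-types (classes of structures satisfying the same sentences of quantifier rank $q$), and each is definable. When parts are glued along a bounded set of named elements, the type of the result depends only on the number of parts of each type attached to each tuple. These numbers only matter up to a threshold.
\item[(L2)] Definable properties pull back along monadic transductions, such as the replacement of hyperedges by fixed finite structures.
\item[(L3)] For fixed $h$, having genus at most $h$ is definable for graphs, since there are finitely many excluded minors \cite{RS8}. It is definable for maps too, since a spanning tree and a disjoint dual spanning tree leave $2h$ edges in genus $h$.
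\end{itemize}

\subsection{Hypergraphs of bounded treewidth}

Our hypergraphs are finite, and their hyperedges are tuples of at most $r$ vertices. Two vertices are adjacent if they share a hyperedge, and treewidth refers to this adjacency. Vertices and hyperedges carry colours from a finite set, and the colour $c$ has a weight $a_c\in\mathbb Q[[x,y]]$. Weights of hyperedges are divisible by $y$, and weights of isolated vertices by $x$. The weight of a hypergraph $A$ is the product of these weights divided by $\#\Aut(A)$.

\begin{prop}\label{tw}
Let $\mathcal C$ be a definable class of hypergraphs of treewidth less than $w$. If all $a_c$ are D-algebraic, so is the total weight of $\mathcal C$. \fin
\end{prop}

The use of extremal minimum separators below is inspired by canonisation algorithms such as \cite{LPPS}.

\begin{proof}
A \emph{fragment} consists of a tuple $W$ of distinct boundary vertices, a non-empty connected set $U$ of inner vertices, and hyperedges that all meet $U$ and together cover $W$. Boundary vertices have no weight and are fixed by automorphisms. Put $b=6w+3$, consider fragments with $|W|\leq b+r$, and fix a large $q$. We keep only the $q$-types of fragments that occur in members of $\mathcal C$. By (L1), all fragments of such a type $\tau$ occur, so they have treewidth less than $w$. Let $F_\tau$ be their total weight.

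Let $S\supseteq W$ be a set of vertices of bounded size in a fragment. The fragment is obtained from $S$ by attaching the hyperedges contained in $S$, and one fragment for each component of $U\setminus S$. By (L1), the weight of all attachments producing a given type, with the elements of $S$ named, is a polynomial in the $F_\tau$, the hyperedge weights, and their exponentials. We call such polynomials \emph{admissible}.

\textbf{Case $|W|<b$.} The series $\partial_xF_\tau$ counts fragments with one distinguished inner vertex or hyperedge, whose weight is differentiated. Let $S$ consist of $W$ and the vertices of this element. The attached fragments have at most $b+r$ boundary vertices. Hence $\partial_xF_\tau$ is a polynomial in the $a_c$, the $\partial_xa_c$ and admissible polynomials.

\textbf{Case $|W|\geq b$.} A tree decomposition provides a separation of order at most $w$ with at most $2|W|/3$ vertices of $W$ strictly on each side. So there are disjoint $W_1,W_2\subset W$ of size $w+1$ that can be separated by at most $w$ vertices. Take the first such pair, for a fixed order on pairs of sets of positions in $W$. Let $Z$ be the minimum $W_1$--$W_2$ separator closest to $W_1$, which is unique by submodularity. A component of $U\setminus Z$ has no neighbour in $W_i\setminus Z$ for one of $i=1,2$. Its number of neighbours is therefore at most
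\[
|W\cup Z|-|W_i\setminus Z|\leq|W|+|Z|-(w+1)<|W|.
\]
Take $S=W\cup Z$, and average over the orderings of $Z\setminus W$. The choice of $Z$ is definable. So $F_\tau$ is a polynomial in the $a_c$ and in admissible polynomials that involve only smaller boundaries.

Consider the field generated by the $a_c$, their derivatives, the $F_\tau$ and the exponentials above. It has finite transcendence degree, and by the two cases it is stable under $\partial_x$. The weight of $\mathcal C$ is an admissible polynomial, obtained with $S=\emptyset$.
\end{proof}

\subsection{Quadrangulations}

Tutte's bijection associates with a map a bipartite quadrangulation $Q$ of the same surface. Black and white vertices of $Q$ are the vertices and faces of the map. Edges of $Q$ are its corners, and faces of $Q$ are its edges. To avoid confusion, the edges and faces of $Q$ are called \emph{corners} and \emph{quadrangles}. Some black vertices may be \emph{marked} and numbered. The weight is $x$ per unmarked black vertex and $t$ per quadrangle, divided by the number of automorphisms.

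\begin{lem}\label{FS}
The series of fully simple bipartite quadrangulations with given genus and $n\geq1$ given boundary lengths is algebraic in $(x,t)$. The series of closed bipartite quadrangulations of given genus is D-finite. \fin
\end{lem}

\begin{proof}
Bipartite maps with boundaries and bounded internal face degrees satisfy the topological recursion on a rational curve whose coefficients are algebraic in the weights \cite{BCCG}. So the series with arbitrary boundaries of given lengths are algebraic.

Let $\ell$ be the total boundary length. Up to homeomorphism, there are finitely many possibilities for the subgraph formed by the boundaries. Cutting along it leaves fully simple pieces of total boundary length at most $\ell$. If one piece has boundary length $\ell$, it is the only piece. Its Euler characteristic then exceeds $2-2g-n$ by $\ell$ minus the number of boundary vertices, and this excess vanishes exactly when the original map is fully simple. We can thus solve for the fully simple series, by induction on $\ell$ and then on minus the Euler characteristic.

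For closed quadrangulations, $t\partial_t$ of the series counts maps with one boundary, so it is algebraic. Dividing the coefficient of $t^m$ by $m$ is a Hadamard product, which preserves D-finiteness \cite{Lip}.
\end{proof}

We call $Q$ \emph{degenerate} if it is spherical and has either at most one marked vertex, or exactly two with a common neighbour. Otherwise, let $\widetilde Q$ be its lift to the universal cover of the surface punctured at the marked vertices, with the lifts of these vertices added back. We call $Q$ \emph{reduced} if it is non-degenerate, $\widetilde Q$ has no $2$-cycle, and each $4$-cycle of $\widetilde Q$ bounds a quadrangle. A map is called reduced if its quadrangulation is.

\begin{lem}\label{red}
A non-degenerate quadrangulation is obtained in a unique way from a reduced one, its \emph{reduction}, as follows: fill each quadrangle with a simple plane quadrangulation, then replace any set of corners by quadrangulated digons. On generating series this substitutes for $t$ an algebraic series $\tau(x,t)=t+O(t^2)$. \fin
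\end{lem}

\begin{proof}
Without marked vertices this is in \cite{BGRW} and \cite[Section 3.2]{CFGMN}. The argument carries over to $\widetilde Q$, as we now check. Discs bounded by cycles of length at most $4$ have bounded area. Indeed, a disc covering the punctured surface about $d$ times has Euler characteristic $1=d\chi+O(1)$, which settles the case $\chi<0$. In the other non-degenerate cases there are finitely many such cycles up to deck transformations.

Two overlapping discs bounded by $2$-cycles lie in a third one. So the maximal ones have disjoint interiors, and we collapse them. The resulting graph has girth $4$. The union of two overlapping discs bounded by $4$-cycles then has perimeter at most $8-4$. So the maximal ones again have disjoint interiors, and we empty them. The converse operation creates no larger disc of either kind. The series $\tau$ is the same as in the unmarked case.
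\end{proof}

\subsection{Anchored subgraphs}

A cycle of $Q$ is \emph{essential} if it bounds no disc whose interior is free of marked vertices. Subgraphs are given by sets of corners. For a subgraph $K$ and a vertex $z$, a \emph{$z$-branch} of $K$ is a component of $K-z$ together with the corners joining it to $z$. We allow $z$ to be absent, and then branches are components.

\begin{defn}
A $z$-branch is \emph{bare} if it contains no essential cycle and no marked vertex other than $z$. A subgraph is \emph{anchored} if it has no bare branch, for any $z$. It is \emph{$k$-anchored} if it is a union of anchored subgraphs with at most $k$ corners each. The \emph{skeleton} $H_k(Q)$ is the largest $k$-anchored subgraph, together with the marked vertices, up to homeomorphism of the surface. \fin
\end{defn}

Essential cycles are anchored. An anchored subgraph stays anchored when we add a path between two distinct vertices, each of which is marked or belongs to it.

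Cutting the surface along a subgraph $H$ gives \emph{pieces}. Each piece is a fully simple quadrangulation with its boundary faces removed, possibly with marked inner vertices; if $H$ has no corner, the only piece is closed. Conversely, the pieces can be refilled independently. The \emph{hypergraph of $H$} has as vertices the marked vertices and the vertices and corners of $H$. It has one hyperedge per piece, listing the elements incident to that piece.

\begin{lem}\label{bounded}
Suppose $Q$ has genus at most $g$ and at most $m$ marked vertices, and $H$ is $k$-anchored. Then the perimeters of the pieces and the treewidth of the hypergraph of $H$ are bounded in terms of $g,m,k$. \fin
\end{lem}

\begin{proof}
Suppose a piece $\Pi$ is incident to many corners $e_i$. Choose anchored $K_i\subseteq H$ containing $e_i$ with at most $k$ corners. By the sunflower lemma, we may assume that any two $K_i$ intersect in the same subgraph $Y$, which contains no $e_i$. Let $P_i$ be the part of $K_i$ that can be reached from the midpoint of $e_i$ without passing through a vertex of $Y$.

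If many $P_i$ attach to the same two vertices of $Y$, these two vertices and a point of $\Pi$ give a large $K_{3,M}$ minor. This contradicts the bound on the genus. So we may assume that all $P_i$ attach only to one common vertex, or to none. Each is then a branch of $K_i$, and all but $m$ of them contain an essential cycle $Z_i$. The region of the complement of $\bigcup_iZ_i$ that contains $\Pi$ is adjacent to every $Z_i$.

Now puncture the surface at the marked vertices. If the $Z_i$ are disjoint, they fall into boundedly many isotopy classes, and a region adjacent to more than two of them is adjacent to at most two in each class. If they share a vertex, the sum over regions of $\frac12\#\text{sides}-\chi$ is bounded by Euler's formula, and no term is negative. In both cases the number of $Z_i$ is bounded.

For the treewidth, draw the incidence graph of the hypergraph on the surface. If its treewidth is large, it has many disjoint nested cycles bounding discs free of marked vertices, with a corner of $H$ inside the innermost one \cite{RS5,Th}. A connected anchored subgraph with at most $k$ corners through this corner must leave the outermost disc. It therefore has a vertex or a corner on each cycle, which bounds their number. Since hyperedges have bounded size, the claim follows.
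\end{proof}

\subsection{Counting by inclusion--exclusion}

\begin{prop}\label{count}
Let $\mathcal P$ be a definable class of reduced quadrangulations of genus at most $g$ with $m$ marked vertices. Assume that, for some $k$, membership of a reduced $Q$ depends only on $H_k(Q)$. If $u=y+O(y^2)$ is D-algebraic, so is the series of $\mathcal P$ with weight $u$ per quadrangle. \fin
\end{prop}

\begin{proof}
Let $\mathcal P^+$ be the class of non-degenerate quadrangulations whose reduction is in $\mathcal P$. It is definable. By Lemma~\ref{red}, the desired series is that of $\mathcal P^+$ at the solution $t$ of $\tau(x,t)=u$, and $t$ is D-algebraic.

View the reduction as a subgraph of $Q$, keeping the left side of each maximal digon. A corner is removed only if it lies in a disc of $\widetilde Q$ bounded by a cycle of length $2$ or, in the second step, $4$. Suppose such a disc contains a corner of an anchored subgraph $K$. Then its boundary projects either to an anchored subgraph, or to an inessential cycle that meets $K$ in at least two vertices. In both cases its union with $K$ is anchored. So $H_{k+6}(Q)$ determines the $k$-skeleton of the reduction, and it also shows whether $Q$ is degenerate. After increasing $k$, membership in $\mathcal P^+$ depends only on $H_k(Q)$.

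Let $\mathcal H$ be the set of skeletons of members of $\mathcal P^+$. The statement ``$Q\in\mathcal P^+$ and $H_k(Q)=H$'' is definable, say in rank $q$. By Lemma~\ref{bounded} there are finitely many shapes of pieces. For each shape, fix one filling of each $q$-type. By (L1), $H\in\mathcal H$ if and only if the statement holds for some choice of these fillings. By (L2), $\mathcal H$ is definable.

For a subgraph $S\subseteq Q$, let $\phi(S)=1$ if its largest $k$-anchored subgraph is in $\mathcal H$, and $\phi(S)=0$ otherwise. M\"obius inversion gives
\[
\mathbf 1_{Q\in\mathcal P^+}=\phi(Q)=\sum_{H\subseteq Q}\ \sum_{S\subseteq H}(-1)^{|H\setminus S|}\,\phi(S).
\]
The inner sum vanishes unless $H$ is $k$-anchored, because a corner that lies in no small anchored subgraph of $H$ can be toggled without changing $\phi$. Now sum over $Q$. For fixed $H$ the pieces are unconstrained. Each contributes a series from Lemma~\ref{FS}, differentiated in $x$ once per marked inner vertex. (The one-edge map is removed from the series of the digon.)

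Encode $(H,S)$ by the hypergraph of $H$. Give weight $x$ to unmarked black vertices and weight $-1$ to the corners outside $S$. Give each hyperedge the series of its piece, divided by the number of ways of listing its incident elements. The pairs with $H$ $k$-anchored and $\phi(S)=1$ form a definable class, of bounded treewidth by Lemma~\ref{bounded}. Proposition~\ref{tw} concludes.
\end{proof}

\section{Relating the embeddings of a graph}\label{S3}

The results of this section are in the line of the uniqueness theorem of Seymour and Thomas \cite{ST} and the flexibility theorem of Mohar and Robertson \cite{MR}. Those theorems assume a lower bound on the face-width, which we cannot afford.

\subsection{Permutation model}

Let $G$ be a connected graph with $V$ vertices and $E\geq1$ edges. Loops and multiple edges are allowed.

\begin{defn}
A \emph{scheme} $\sigma$ is a permutation of the half-edges in which each cycle consists of half-edges at one vertex. These cycles are the \emph{copies} of the vertex. A scheme defines a map on a possibly disconnected surface, with $V_\sigma$ copies and $F_\sigma$ faces. Its \emph{genus} is
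\[
g(\sigma)=1-\tfrac12\,(2V-V_\sigma-E+F_\sigma).
\]
It is \emph{minimal} if $g(\sigma)$ is as small as possible. It is \emph{optimal} if, in addition, no face has two corners at the same vertex of $G$. \fin
\end{defn}

Equivalently, $g(\sigma)$ is the sum of the genera of the components, plus the cycle rank of the incidence graph between components and vertices with several copies. Multiplying $\sigma$ by a transposition at one vertex changes each of $V_\sigma$ and $F_\sigma$ by $\pm1$. Hence merging two copies never increases the genus, and the minimal genus is the genus of $G$. Likewise, a face of a minimal scheme with two corners at one vertex can be split, which splits a copy and keeps the genus. So every minimal scheme can be made optimal by splitting copies.

We mark all copies of the vertices that have several copies, and possibly some others. A scheme is \emph{reduced} if each component is a reduced map, or a single edge with both ends marked.

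Each edge has four \emph{flags}, given by an end and a side. The corners of a scheme form a perfect matching of the flags. To compare two schemes $\sigma$ and $\sigma'$, we choose a \emph{sign} on each edge, which says whether its two sides are identified directly or swapped. A corner of one scheme is \emph{broken} if it is not a corner of the other. The broken corners of $\sigma$ form a subgraph $D$ of its quadrangulation $Q$, and the signs are constant on the pieces of $D$. Thus $\sigma'$ is obtained by rematching the flags of $D$.

The signs are \emph{taut} if $D$ cannot be made smaller by changing signs only on edges whose corners all lie in $D$. Such changes never add a corner to $D$, so any signs can be made taut by them.

We work modulo $2$. In each copy of $\sigma'$ choose a base corner, and choose a broken one whenever possible. Consider the functions $\beta$ on the faces of $\sigma'$ that take the same value at all base corners of each vertex. Let $\mathsf B(\sigma')$ be the space of their boundaries $\partial\beta$. Only the constants have zero boundary, so $\dim\mathsf B(\sigma')\geq F_{\sigma'}-(V_{\sigma'}-V)-1$. In other words,
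\begin{equation}\label{codim}
\mathsf B(\sigma')\ \text{has codimension at most}\ 2g(\sigma')\ \text{in the cycle space of}\ G.
\end{equation}

\subsection{Two local lemmas}

For a vertex $z$, possibly absent, a \emph{$z$-ball} is the subgraph of $D$ induced by a ball of $D-z$ together with $z$. If the centre is a corner, distances are measured from its ends other than $z$.

\begin{lem}\label{ball}
For every $\rho$ there is $k$ with the following property. If a corner $e\in D$ lies in no anchored subgraph of $D$ with at most $k$ corners, then for some $z$ the $z$-ball of radius $\rho$ around $e$ is bare. \fin
\end{lem}

\begin{proof}
Suppose that no such ball is bare. Using a breadth-first tree and its fundamental cycles, we find in the $z$-ball a subgraph $K_z\ni e$ of size bounded in terms of $\rho$, which is a single $z$-branch and is not bare. Let $K_\emptyset$ be the one for absent $z$. Let $K$ be the union of $K_\emptyset$ and of the $K_z$ for $z\in K_\emptyset$. For no $z$ is the $z$-branch of $K$ containing $e$ bare. This remains true when a bare branch is deleted. Deleting bare branches repeatedly leaves an anchored subgraph of bounded size containing $e$.
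\end{proof}

\begin{lem}\label{local}
Let $\sigma$ be reduced and $\sigma'$ arbitrary. Let $I$ be a non-empty set of non-isolated white vertices of $D-z$ such that:
\begin{itemize}
\item the $z$-balls of radius $3$ around them are bare;
\item their mutual distances in $D-z$ exceed $4$;
\item either all of them or none of them are joined to $z$ in $D$.
\end{itemize}
If $\sum_{f\in I}\partial f\in\mathsf B(\sigma')$, the signs are not taut. \fin
\end{lem}

\begin{proof}
Write $\sum_{f\in I}\partial f=\partial\beta$, and let $\alpha$ be the indicator of $I$. View $\alpha$ and $\beta$ as functions on flags. They have the same boundary, so $c=\alpha+\beta$ is constant on the four flags of each edge. It is thus a function on quadrangles. The corners across which it changes form a subgraph $\partial c$ of $Q$ with even degrees. Both $\alpha$ and $\beta$ are constant across an unbroken corner, so $\partial c\subseteq D$.

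Consider a vertex of $G$ at which no face of $I$ has a broken corner. There $\alpha$ vanishes on all broken flags, so $c$ is constant around each copy in $\sigma'$. On the copies containing a broken flag, this constant is the common value of $\beta$ at the base corners. Hence $\partial c$ has no corner at this vertex.

Fix $f\in I$ and a neighbour $v\neq z$ of $f$ in $D$. Let $A$ be the $z$-branch of $\partial c$ containing $v$; it is empty if $v\notin\partial c$. By the previous paragraph and the three assumptions, every black vertex of $A$ is a neighbour of $f$ in $D$. All degrees in $A$ are even, including that of $z$ by parity.

At each white vertex $h\neq f$ of $A$, group the corners of $A$ in pairs. The ball around $f$ is bare and $\sigma$ is reduced. So each pair forms with $f$ a $4$-cycle of $D$ that bounds a quadrangle. Adding the boundaries of these quadrangles to $A$ leaves a subgraph with even degrees all of whose corners are at $f$. As the ball has no $2$-cycle, this subgraph is empty.

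Change the signs of the corresponding edges of $G$. All their corners are in $D$. Each of these edges belongs to $\partial\beta$, so the value of $c$ on it changes. After the change, $c$ is constant around $v$. Replacing $\beta$ by $1+\beta$ if necessary, we have $\beta=\alpha$ on all flags at $v$. So $\sigma'$ matches the flags at $v$ with $\alpha=1$ among themselves. Apart from the corner joining $v$ to $f$ in $D$, the corners of $I$ at $v$ were unbroken and remain so. Hence this last corner is now unbroken as well, and $D$ has become smaller.
\end{proof}

\subsection{Embeddings only change along the skeleton}

\begin{prop}\label{flex}
For every $g$ there is $k$ with the following property. Let $G$ have genus at most $g$. Let $\sigma$ be a reduced scheme of any genus, $\sigma'$ an optimal scheme, and let the signs be taut. Then $D$ is $k$-anchored. \fin
\end{prop}

\begin{proof}
A white vertex cannot have degree $1$ in $D$. Otherwise its boundary walk would be part of a face of $\sigma'$ with two corners at one vertex. An unmarked black vertex cannot have degree $1$ either, since its broken flags are rematched among themselves.

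Put $\rho=24g+12$, take $k$ from Lemma~\ref{ball}, and suppose that the conclusion fails at $e\in D$. Then some $z$-ball of radius $\rho$ around $e$ is bare.

\textbf{Step 1: the whole branch is bare.} Suppose $D-z$ has a vertex at distance $\rho-3$ from $e$. A geodesic to it contains $4g+1$ white vertices at mutual distances at least $6$. Among them, $2g+1$ are all joined to $z$ or all not joined to $z$. By \eqref{codim}, the boundaries of a non-empty subset of these add up to an element of $\mathsf B(\sigma')$. This contradicts Lemma~\ref{local}. So the $z$-branch of $D$ containing $e$ lies in the ball and is bare.

Let $D_0$ be this branch, together with all corners of $D$ inside the discs bounded by its cycles. It has no essential cycle and no marked vertex other than $z$. It meets $D_1=D\setminus D_0$ at most in $z$. Around $z$ the corners of $D_0$ are consecutive among those of $D$, because one of the two sectors between any two corners of the branch lies in such a disc.

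\textbf{Step 2: splitting the rematching.} The scheme $\sigma'$ matches the flags of $D_0$ among themselves. This is clear at black vertices other than $z$. If $z$ is black, follow a face of $\sigma'$ from a flag of $D_0$ at $z$. The broken corners it meets are in $D_0$ until it returns to $z$, and there it must close up, by optimality.

We can therefore rematch only $D_0$, or only $D_1$. Call the results $\sigma_0$ and $\sigma_1$. To see that they are schemes, we must give compatible signs. The quadrangles adjacent to $D_0$ outside its discs are linked by unbroken corners, so they share a sign $s$. For $\sigma_0$, give the sign $s$ to all quadrangles outside the discs. For $\sigma_1$, give it to all quadrangles inside.

The only face or copy that both rematchings can affect is $z$. Since $D_0$ is consecutive around $z$, their effects on the numbers of faces and of copies add up. Thus
\[
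g(\sigma_0)+g(\sigma_1)=g(\sigma)+g(\sigma').
\]
As $\sigma'$ is minimal, $g(\sigma_0)\leq g(\sigma)$.

\textbf{Step 3: the contradiction.} Let $\Sigma$ be the component of $\sigma$ containing $D_0$. View it as an embedding of a graph $G_\Sigma$, whose vertices are the copies. Then $\sigma_0$ restricts to a scheme of $G_\Sigma$ whose genus is at most that of $\Sigma$. Each of its faces is either a face of $\Sigma$, or is homotopic in $\Sigma$ to a closed walk of $D_0$. So $\mathsf B(\sigma_0)$ is contained in the space spanned by the face boundaries of $\Sigma$. By \eqref{codim}, the two spaces are equal.

The branch has no $2$-cycle, and its vertices other than $z$ have degree at least $2$. So it contains a white vertex $f\neq z$ with a neighbour other than $z$. Apply Lemma~\ref{local} to $\Sigma$ and $\sigma_0$, with $I=\{f\}$. It gives a change of signs, on edges whose corners all lie in $D_0$, that makes $D_0$ smaller. The same change makes $D$ smaller, which contradicts tautness.
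\end{proof}

\section{Differential algebraicity for graphs of fixed genus}\label{S4}

We fix $g\geq1$. In this section, ``bounded'' means bounded in terms of $g$.

\subsection{Cores}

A \emph{planar side} of a $2$-connected graph is a set $S$ of at least two edges that meets the other edges in exactly two vertices $u,v$, and such that $S+uv$ is planar. A \emph{core} is a non-planar, loopless, $2$-connected graph with no planar side. It is simple and has minimum degree at least $3$.

By Tutte's decomposition along $2$-separations \cite{Tu}, every non-planar $2$-connected simple graph arises in a unique way from a core by replacing edges with planar networks. This does not change the genus. The series $N(x,y)=y+O(y^2)$ of planar networks satisfies an equation
\[
\log\frac{1+N}{1+y}=\Psi(x,N)
\]
with $\Psi$ algebraic \cite{BGW}, so it is D-algebraic. If $\mathrm{Core}_h$ is the series of cores of genus $h\geq1$, then
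\begin{equation}\label{core}
B_h(x,y)=\mathrm{Core}_h\big(x,N(x,y)\big).
\end{equation}

Every scheme of a core is reduced. Indeed, a non-trivial filling in Lemma~\ref{red}, or a degenerate component other than a single edge, would make the graph planar or exhibit a loop, a cut vertex or a planar side.

\subsection{Relating cores and assemblies of patches}

\begin{defn}
A vertex of a core $G$ is \emph{rigid} if it has a single copy in every minimal scheme, and its cyclic order is the same in all of them up to reversal. An edge between rigid vertices is \emph{twistable} if two minimal schemes have equal orders at one end and opposite orders at the other. The set $X(G)$ consists of the non-rigid vertices and the ends of the twistable edges. A \emph{bridge} is a component of $G-X(G)$ together with its \emph{legs}, the edges joining it to $X(G)$. \fin
\end{defn}

Since minimal schemes can be made optimal by splitting copies, non-rigidity and twistability are always witnessed by optimal schemes.

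The cyclic orders at the inner vertices of a bridge are determined up to a simultaneous reversal. Choose one of the two possibilities. If we enter the bridge by a leg and follow its side, we leave by a next leg. Call this pair of legs \emph{closed} if both end at the same vertex of $X(G)$, and \emph{open} otherwise. The closed pairs link the legs into paths and cycles. Give each path or cycle its own marked endpoint, with the corresponding cyclic order. The resulting map is the \emph{patch} of the bridge.

The patches and the edges inside $X(G)$ form a scheme of $G$, so patches are reduced. They are also the hyperedges of a hypergraph on $X(G)$.

\begin{lem}\label{patch}
If $G$ is a core of genus at most $g$, its patches have genus at most $g$ and a bounded number of marked vertices. Its hypergraph has bounded treewidth. \fin
\end{lem}

\begin{proof}
Fix an optimal scheme $\sigma$, and mark only the copies of vertices with several copies. The incidence graph between components and such vertices has cycle rank at most $g$. It has no leaf, because $G$ is $2$-connected. So each component has at most $2g$ marked vertices.

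Let $\sigma'$ be another optimal scheme. Give each edge with an end outside $X(G)$ the sign that compares the two cyclic orders at that end. Complete these signs arbitrarily and make them taut. No corner at a vertex outside $X(G)$ is then broken. Let $D^*$ be the union over all $\sigma'$ of the resulting sets $D$. It is $k$-anchored by Proposition~\ref{flex}, so Lemma~\ref{bounded} applies on each component.

Each bridge lies in a single piece of $D^*$. A non-rigid vertex is marked or lies on $D^*$, and a twistable edge has a corner in $D^*$. So each piece is incident to boundedly many copies of vertices of $X(G)$. Add these to its hyperedge, add the marked vertices of each component to all bags of its tree decomposition, and glue along the incidence graph. This bounds the treewidth.

In $\sigma$, the walk between the legs of a closed pair is an entire face, by optimality. So each patch is obtained from $\sigma$ by deleting edges and splitting copies into intervals, and its genus is at most $g$. Each cycle of legs is a whole copy in $\sigma$, so there are boundedly many. The number of paths of legs equals the number of open pairs. If it were large, many faces would be incident to the same two copies. Three of them would then give an inessential $4$-cycle that does not bound a quadrangle, although $\sigma$ is reduced.
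\end{proof}

An \emph{assembly} consists of a finite set $X$, some edges between its elements, and some reduced maps whose marked vertices are attached to elements of $X$. The maps satisfy the bounds of Lemma~\ref{patch}. The assembly is \emph{valid} if the resulting graph $G$ is a core of genus at most $g$, $X=X(G)$, and the maps are the patches of the bridges.

\begin{lem}\label{def}
For each $h\leq g$, being a valid assembly of genus $h$ is definable. \fin
\end{lem}

\begin{proof}
Being a core of genus $h$ is definable by (L3). A vertex has several copies in some minimal scheme if and only if some splitting of it into two vertices lowers the genus. This is definable by (L2) and (L3).

Next we express that four half-edges $d_1,\ldots,d_4$ at a vertex $v$ appear in this cyclic order in some embedding of genus $h$. Distribute the half-edges at $v$ among four new vertices, with $d_i$ at the $i^{\rm th}$. Let these vertices be one end of the product of a $4$-cycle with a path on $2h+2$ vertices. We claim that the embedding exists if and only if, for some distribution, the new graph has genus at most $h$.

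One direction is clear. For the other, some non-empty sum of the $2h+1$ further $4$-cycles bounds in the surface. Consider the cycle of this sum that is closest to $G$. The part of the graph before it is connected and avoids all cycles of the sum, so it attaches on one side. Delete everything beyond this cycle, and contract the cycle and the four paths leading to it. We obtain the required embedding.

For an edge $uv$, apply the same construction with two of the new vertices replacing $u$ and two replacing $v$. This expresses the relative orientation of the two ends. These predicates define $X(G)$, the bridges and their patches.
\end{proof}

Call two reduced maps \emph{equivalent} if replacing one by the other in any assembly preserves validity and, for valid assemblies, the genus. By Lemma~\ref{def} and (L1), there are finitely many classes and each is definable.

\begin{lem}\label{skel}
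There is $k'$ such that two reduced maps with the same $k'$-skeleton are equivalent. \fin
\end{lem}

\begin{proof}
Let $k\geq2$ be as in Proposition~\ref{flex}. Take $k'$ so large that $H_{k'}$ contains:
\begin{itemize}
\item all paths of length at most $4$ between distinct vertices of $H_k$, and all essential $4$-cycles;
\item the boundaries of the quadrangles that are adjacent to a corner of $H_k$ or to a marked vertex of degree at most $2$.
\end{itemize}
In a reduced map, a piece that is a disc with four sides and no marked inner vertex is a single quadrangle. So all these quadrangles can be recognised on the skeleton.

Let $G$ come from a valid assembly containing the first map, and let $G'$ be obtained by the replacement. The maps and edges of the two assemblies are reduced schemes $\sigma$ and $\sigma^\circ$, in which we mark all copies of elements of $X$. By Proposition~\ref{flex}, every optimal scheme of $G$ is obtained from $\sigma$ by a rematching along $H_k$. The same rematching of $\sigma^\circ$ is a scheme of $G'$ of the same genus. So $G'$ has genus at most $g$, and the argument also applies in reverse. Hence the two genera agree, and optimal schemes of either graph are transported to minimal schemes of the other. We now check that the new assembly is valid.

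\textbf{$G'$ is a core.} Suppose a non-empty proper set of edges of $G'$ meets the other edges in one vertex only. Its boundary in the quadrangulation consists of $2$-cycles, which are essential, and of paths of length $2$ between marked vertices. So the set is a union of pieces of the skeleton, and $G$ would have such a set too. Hence $G'$ is loopless and $2$-connected. Unmarked vertices of a reduced map have degree at least $3$, and marked vertices of smaller degree are visible on the skeleton. So $G'$ has minimum degree at least $3$.

Suppose $G'$ has a planar side, and take an inclusion-minimal one, $S$. It is $2$-connected. Replace $S$ by an edge, take an optimal scheme, and insert a plane drawing of $S$. This gives an optimal scheme of $G'$ in which $S$ fills a disc bounded by a closed walk of four corners. In $\sigma^\circ$, this walk splits into corners of $D$ and paths between vertices of $D$, or else it is a closed walk that does not merely bound one quadrangle. In either case it lies in $H_{k'}$. In the transported scheme of $G$ it bounds a disc containing at least two edges and no vertex with several copies. This is a planar side of $G$, a contradiction.

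\textbf{Rigidity.} A vertex outside $H_k$ keeps its cyclic order, up to reversal, in all optimal schemes. An edge with no corner in $H_k$ keeps the relative orientation of its ends. For the other vertices and edges, the number of copies is determined by the rematching. So are the changes of cyclic order and of relative orientation, because they only involve which half-edges adjacent to $H_k$ are consecutive, and on which sides. Thus non-rigid vertices and twistable edges of $G$ and $G'$ correspond. It follows that $X(G')=X$, and that the cyclic orders of the new map agree with those of the minimal schemes up to reversal.

\textbf{The new map is a patch.} The remaining conditions are the following:
\begin{itemize}
\item its unmarked vertices form a non-empty connected graph, and no edge joins two marked vertices;
\item each marked vertex has at most one corner on a face with several marked corners;
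\item consecutive marked corners of such a face are attached to different elements of $X$.
\end{itemize}
They are all read from the pieces of the subgraph formed by the marked corners of these faces. This subgraph lies in $H_2$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
For every $g\geq0$, each of the series $B_g(x,y)$, $C_g(x,y)$ and $G_g(x,y)$ satisfies a non-trivial algebraic differential equation in $x$ with coefficients in $\mathbb Q[x,y]$. The same holds for their specialisations at $y=1$. \fin
\end{thm}

\begin{proof}
The planar series are D-algebraic \cite{GN}. Let $1\leq h\leq g$. By Lemma~\ref{skel} and Proposition~\ref{count}, each equivalence class of reduced maps has a D-algebraic series when edges have weight $N(x,y)$.

Encode an assembly by a hypergraph on $X$, with weight $x$ per vertex. An edge is an ordered pair of weight $N/2$. A map with $m$ marked vertices is a hyperedge coloured by its class, and its weight is the series of the class divided by $2\,m!$. These factors compensate for the orientation of the edges, the two orientations of each patch and the numbering of its marked vertices. So each core is counted exactly once.

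The hypergraphs of valid assemblies of genus $h$ form a definable class, by Lemma~\ref{def} and (L2) applied to a fixed representative of each colour. They have bounded treewidth by Lemma~\ref{patch}. By Proposition~\ref{tw} and \eqref{core}, $B_h$ is D-algebraic.

The genus is additive over blocks and over components \cite{BHKY}. Put $B=\sum_hq^hB_h$, and define $C$ and $G$ likewise. With $C^\bullet=x\partial_xC$, the block decomposition gives
\[
C^\bullet=x\exp\big((\partial_xB)(C^\bullet,y)\big),\qquad G=\exp C .
\]
For $h\geq1$, the coefficient of $q^h$ in the first equation is linear in $C_h^\bullet$. It expresses $C_h^\bullet$ rationally in terms of the $C_j^\bullet$ with $j<h$ and of derivatives of the $B_j$ evaluated at $C_0^\bullet$. So all $C_h$ are D-algebraic, and so are all $G_h$.

Finally, the coefficients of these series in $x$ lie in $\mathbb Q[y]$. An algebraic differential equation is a linear relation between monomials in $x$ and the derivatives of the series. If one exists over $\mathbb Q((y))$, then one exists over $\mathbb Q[y]$. After division by a power of $y-1$, it stays non-trivial at $y=1$.
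\end{proof}

\section{Applications}\label{S5}

\subsection{Counting in polynomial time}

\begin{cor}
For fixed $g$, the number of labelled graphs of genus $g$ with $n$ vertices can be computed in time polynomial in $n$. The same holds for connected and for $2$-connected graphs. \fin
\end{cor}

\begin{proof}
Let $f=\sum_nf_nx^n$ be the series at $y=1$, and take a differential equation $P(x,f,f',\ldots)=0$ of minimal order and then minimal degree. By a classical lemma of Hurwitz (see \cite{DL}), there are an integer $s$ and a non-zero polynomial $p$ such that, for all large $n$,
\[
p(n)\,f_n=-[x^{n+s}]\,P(x,f_{<n},f_{<n}',\ldots),\qquad f_{<n}=\sum_{j<n}f_jx^j .
\]
Each step uses polynomially many operations. The numbers involved have polynomial length, since $n!f_n$ is an integer between $0$ and $2^{n^2}$.
\end{proof}

\subsection{Graphs of bounded treewidth}

Exact equations are known for chordal graphs of bounded treewidth \cite{CDNR}. Proposition~\ref{tw} removes the need for chordality.

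\begin{cor}
Every minor-closed class that excludes a planar graph has a D-algebraic series of labelled graphs. In particular, this holds for the graphs of treewidth at most $w$. \fin
\end{cor}

\begin{proof}
Such a class has bounded treewidth \cite{RS5} and finitely many excluded minors \cite{RS4}, so it is definable. Apply Proposition~\ref{tw} with weight $x$ per vertex and $y/2$ per oriented edge.
\end{proof}

\subsection{Commentary}

Theorem~\ref{main} is a structural statement. The number of types in its proof is very large, and we have not written down the equation even for the torus. We have also not treated non-orientable surfaces, for which both Lemma~\ref{FS} and the additivity over blocks would have to be adapted.

\end{document}
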